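\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Non-Isothermal Plane Couette Flow of Hard Spheres\\ Far from Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the steady hard-sphere Boltzmann equation in the channel $\mathbb T\times(-1,1)\times\mathbb T$, with diffuse reflection at moving walls of variable temperature. Chang and Zhong recently solved this problem for small shear rate and small temperature variation. We construct solutions without smallness of the shear rate. For arbitrary constant wall velocities and temperatures and arbitrary mass, a planar solution exists, and all planar solutions obey a common Gaussian upper bound. For every shear rate outside a locally finite set, some planar flow is nondegenerate in three dimensions. It persists under temperature variations that are small in $L^\infty$, or bounded and small in $L^1$. If the period of the wall data is short, or if the mass is small, solutions exist for every shear rate and for temperature profiles of arbitrary amplitude.
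\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\mathbb T_x\times(-1,1)_y\times\mathbb T_z$, where $\mathbb T=\R/\mathbb Z$, and write $\bx=(x,y,z)$. We are interested in steady states of a gas in $\Omega$ which the walls drive far from equilibrium. They solve
\begin{equation}\label{BVP}
v\cdot\nabla_\bx F=Q(F,F),\qquad F|_{\gamma_-}=\Phi\,\cJ[F],\qquad \frac12\int_\Omega\int_{\R^3}F\,dv\,d\bx=m .
\end{equation}
Here $\gamma_\pm=\{(\bx,v)\in\partial\Omega\times\R^3:\pm yv_y>0\}$ are the outgoing and incoming sets, and $\cJ[F](\bx)=\int_{yv_y>0}F|v_y|\,dv$ is the outgoing mass flux. The mean density $m>0$ plays the role of an inverse Knudsen number. We call $\Phi(\bx,v)$ the \emph{wall law}. A wall with temperature $T(\bx)$ and tangential velocity $U(\bx)$ has the law
\[
\cM_{T,U}(\bx,v)=\frac1{2\pi T^2}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
\]
Non-isothermal plane Couette flow with shear rate $\alpha$ is the case
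\begin{equation}\label{Couette}
\Phi=\cM_{T,U},\qquad U=(\pm\alpha,0,0)\ \text{ on }y=\pm1,\qquad T=1+\delta\vartheta(\bx).
\end{equation}
The collision operator is $Q(f,g)=Q_+(f,g)-\nu_fg$, with
\[
Q_+(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,f(v_*')g(v')\,d\omega\,dv_*,\qquad
\nu_f(v)=\beta\int_{\R^3}|v-v_*|f(v_*)\,dv_*,
\]
$v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. We assume that
\begin{equation}\label{kernel}
B=|v-v_*|B_0(\cos\theta),\qquad 0\le B_0(\cos\theta)\le C_B|\cos\theta|,\qquad \beta:=\int_{\mathbb S^2}B_0\,d\omega>0,
\end{equation}
where $\theta$ is the angle between $v-v_*$ and $\omega$. Without loss of generality $B_0$ is even. This is the case $\gamma=1$ of the cutoff kernels $|v-v_*|^\gamma B_0$, and it includes hard spheres.

Near equilibrium the problem is well understood. Esposito--Guo--Kim--Marra \cite{EGKM} constructed stable steady states for small variations of the wall temperature; see \cite{DHWZ} for soft potentials and \cite{Med} for Maxwell boundary conditions. Couette flow was treated at small Knudsen number in \cite{ELM,DLSY}, and at fixed Knudsen number and small shear rate by Duan--Liu--Yang \cite{DLY}. Our starting point is the work of Chang--Zhong \cite{CZ}. For $-3<\gamma\le1$, $m=1$, and sufficiently small $\alpha$ and $\delta$, they proved that \eqref{BVP}--\eqref{Couette} has a solution near the global Maxwellian, which is locally unique and dynamically stable. For perturbative results at large Knudsen number, see \cite{Mas,KLT}.

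For large data, Arkeryd--Nouri \cite{AN98,AN00} constructed weak $L^1$ solutions that depend only on $y$, normalized by a weighted mass. In several dimensions they treated given inflow data, with the collision operator truncated at small velocities \cite{AN02}. To our knowledge, no pointwise bounds were known for large steady solutions of the untruncated equation in the slab, and the $L^1$ theory gives no way to perturb them in three dimensions. For the time-dependent hard-sphere equation in one space dimension, Zhu \cite{Zhu} has just shown that pointwise bounds propagate over finite time intervals without smallness. That result is not used here.

\medskip
\noindent\textbf{Notation.}
We write $\xi=v_y$, $r=|v-v_*|$, $\jv=(1+|v|^2)^{1/2}$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $d\gamma=|\xi|\,dv\,dS_\bx$. Suprema and infima are essential ones. An exponent $k\ge8$, depending only on $B_0$, is fixed in Lemma~\ref{lem-gain}. We set
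\[
\|f\|=\sup\jv^k|f|,\qquad |f|_s=\int_{\R^3}\jv^s|f|\,dv,\qquad \rho_f=\int_{\R^3}f\,dv,\qquad \bar f=\frac12\int_\Omega\rho_f\,d\bx,
\]
where the supremum is over all variables of $f$. The spaces of functions with $\|f\|<\infty$ on $\Omega\times\R^3$ and on $\gamma_-$ are $X$ and $X_-$. Constants may always depend on $B_0$.

For $A\ge1$, let $\cW_A$ be the convex set of measurable wall laws which are even in $\xi$ and satisfy
\[
\int_{\xi>0}\xi\,\Phi\,dv=1,\qquad A^{-1}e^{-A|v|^2}\le\Phi\le Ae^{-|v|^2/A}.
\]
If $T$, $1/T$ and $U$ are bounded, then $\cM_{T,U}\in\cW_A$ for some $A$. A \emph{solution} is a nonnegative $F\in X$ that satisfies \eqref{BVP} along almost every characteristic. A function is \emph{planar} if it does not depend on $(x,z)$. A solution is \emph{nondegenerate} if the three-dimensional linearized problem
\begin{equation}\label{LIN}
v\cdot\nabla_\bx f=Q(F,f)+Q(f,F),\qquad f|_{\gamma_-}=\Phi\cJ[f],\qquad \bar f=0
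\end{equation}
has no nonzero solution $f\in X$.

\medskip
The first theorem covers all constant wall velocities and temperatures.

\begin{theorem}\label{thm1}
Let $m>0$ and $A\ge1$. For every planar $\Phi\in\cW_A$, problem \eqref{BVP} has a planar solution. There are $a,C>0$, depending only on $m$ and $A$, such that every planar solution satisfies
\[
F(y,v)\le Ce^{-a|v|^2},\qquad \rho_F(y)\ge C^{-1}.
\]
If $\|\Phi-\cM_{1,0}\|$ is small enough, there is exactly one planar solution.
\end{theorem}

The second theorem concerns the three-dimensional problem of \cite{CZ}.

\begin{theorem}\label{thm2}
Let $m>0$. There is a set $\mathfrak A\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds for every $\alpha\in[0,\infty)\setminus\mathfrak A$. Problem \eqref{BVP}--\eqref{Couette} with $\delta=0$ has a nondegenerate planar solution $F_\alpha$, and:
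\begin{enumerate}
\item[(a)] There are $\delta_0,a,C>0$ such that, if $\|\delta\vartheta\|_{L^\infty}\le\delta_0$, problem \eqref{BVP}--\eqref{Couette} has a solution with
\[
|F(\bx,v)-F_\alpha(y,v)|\le C\|\delta\vartheta\|_{L^\infty}\,e^{-a|v|^2}.
\]
It is the only solution in a fixed neighborhood of $F_\alpha$ in $X$, and it depends analytically on $\delta\vartheta\in L^\infty(\partial\Omega)$.
\item[(b)] For every $L\ge1$ there is $\delta_1>0$ such that \eqref{BVP}--\eqref{Couette} has a solution whenever $L^{-1}\le T\le L$ and $\|T-1\|_{L^1(\partial\Omega)}\le\delta_1$.
\end{enumerate}
\end{theorem}

In the third theorem there are no exceptional shear rates, and the amplitude of the temperature variation is arbitrary.

\begin{theorem}\label{thm3}
Let $A\ge1$ and $\Phi\in\cW_A$. Problem \eqref{BVP} has a solution in each of the following cases:
\begin{enumerate}
\item[(a)] $m>0$ is arbitrary, and $\Phi$ has period $1/n$ in $x$ and in $z$ for an integer $n\ge n_0(A,m)$;
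\item[(b)] $0<m\le m_0(A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Every solution has a Gaussian upper bound and a positive lower bound on bounded sets of velocities; see Lemmas~\ref{lem-pos} and~\ref{lem-gauss}. Thus positivity is obtained without a stability theorem.

(ii) The uniqueness in Theorem~\ref{thm1} does not assume that the solution is close to a Maxwellian.

(iii) The proof of Theorem~\ref{thm2} works along any analytic curve of constant wall data through equilibrium, for example $T=T_\pm^\lambda$, $U=(\pm\lambda\alpha,0,0)$ with $\lambda\in\R$. So the two walls may also have very different mean temperatures.

(iv) One would like existence for all $\Phi\in\cW_A$ and all $m$, and we do not prove this. We also do not know whether $\mathfrak A$ is empty. Unlike \cite{CZ}, we treat only $\gamma=1$: our density bound rests on \eqref{marginal} below, which fails for $\gamma<1$. Our Gaussian exponent $a$ is not explicit, and we make no claim about stability or global uniqueness for large data.
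\end{remark}

The main difficulty is to bound the density of a planar solution. The conservation laws control only $\int\xi^2F\,dv$, so mass might collect in a thin layer of nearly grazing particles. We first show that $\int\xi_+^3F\,dv$ and $\int|\xi|F\,dv$ satisfy linear Gr\"onwall inequalities in $y$ with coefficient $\rho_F$, whose integral is prescribed. Entropy dissipation then makes $\rho_F$ uniformly integrable; using the dissipation against concentration in a slab is an idea of Arkeryd--Nouri \cite{AN98,AN00}. Duhamel's formula next gives a scale-critical inequality for $\sup\rho_F$, which uniform integrability closes. To pass from moments to pointwise bounds we use Carleman's representation, in the tradition of \cite{Car,Ark,GPV}, and the gain from a large polynomial weight, as in \cite{AEP,DLY,CZ}.

Existence follows by continuation from equilibrium. The linearized problem is Fredholm of index zero at every solution. This rests on the iterated Duhamel formula, as in \cite{Guo}, and on weak compactness, as in neutron transport \cite{MK}. Following \cite{CZ}, we keep the wall flux as a separate unknown. A parity argument for analytic curves, due in essence to Dancer \cite{Dan} (see also \cite{BT}), shows that the number of nondegenerate solutions stays odd outside a locally finite set of parameters.

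Section~\ref{sec2} contains the estimates on the collision and transport operators. The planar a priori estimate is proved in Section~\ref{sec3}. Section~\ref{sec4} treats compactness and the linearized problem, and the three theorems are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{The gain term}

Write $v_*=v+t\omega+w$ with $t\in\R$ and $w\perp\omega$. Then $v'=v+t\omega$, $v_*'=v+w$, and $B=|t|\,b(|t|,|w|)$ with $0\le b\le C_B$. Hence
\begin{equation}\label{carleman}
Q_+(f,g)(v)=\int_{\mathbb S^2}\int_\R\int_{\omega^\perp}|t|\,b(|t|,|w|)\,g(v+t\omega)f(v+w)\,dw\,dt\,d\omega .
\end{equation}
Let $P(f,g)$ be this integral with $b$ replaced by $C_B$, so that $|Q_+(f,g)|\le P(|f|,|g|)$. Put $\mathsf a_f(\omega)=\int_\R|t|f(v+t\omega)\,dt$, and let $\mathcal R\mathsf a(\omega)$ be the mean of $\mathsf a$ over the great circle orthogonal to $\omega$. Then
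\begin{equation}\label{funk}
P(f,g)(v)=\pi C_B\langle\mathsf a_g,\mathcal R\mathsf a_f\rangle_{L^2(\mathbb S^2)}
=2C_B\int_{\R^3}\frac{g(u)}{|u-v|}\int_{E_{v,u}}f(u_*)\,dS(u_*)\,du,
\end{equation}
where $E_{v,u}$ is the plane through $v$ orthogonal to $u-v$. By the Funk--Hecke formula, $\mathcal R$ multiplies spherical harmonics of degree $n$ by the value at $0$ of the $n$th Legendre polynomial, and these values tend to zero. Thus $\mathcal R$ is symmetric, and it is a norm limit on $L^2(\mathbb S^2)$ of finite-rank operators with smooth kernels. In particular, the measure in $(u,u_*)$ in \eqref{funk} is symmetric.

\begin{lemma}\label{lem-gain}
If $k\ge8$ is large enough, then for nonnegative $f,g$ and every $\eps>0$,
\begin{align}
P(f,g)&\le C\|f\|\,\|g\|_{L^\infty}^{1/3}|g|_0^{2/3},\label{P1}\\
P(f,f)&\le\eps\|f\|_{L^\infty}\nu_f+C_\eps\|f\|_{L^\infty}^{2/3}|f|_0^{4/3}.\label{P2}
\end{align}
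For $|v|\ge1$ we have
\begin{equation}\label{P3}
\jv^{k-1}P(f,g)(v)\le\Theta_v(g)\,\|f\mathbf 1_{|\cdot|\ge|v|/2}\|+\Theta_v(f)\,\|g\mathbf 1_{|\cdot|\ge|v|/2}\|,
\end{equation}
where $\Theta_v(g)=\frac\beta{100}|g|_0+C|v|^{-1/3}(\|g\|_{L^\infty}+|g|_2)$. Finally, for every interval $I$ and all $v,v_*$,
\begin{equation}\label{marginal}
\int_{\mathbb S^2}B\,\mathbf 1_{\xi'\in I}\,d\omega\le2\pi C_B|I|.
\end{equation}
\end{lemma}

\begin{proof}
The integral of $\langle\cdot\rangle^{-k}$ over a plane at distance $d$ from the origin is $\frac{2\pi}{k-2}(1+d^2)^{1-k/2}$. Splitting at $|u-v|=(|g|_0/\|g\|_{L^\infty})^{1/3}$ gives
\begin{equation}\label{coulomb}
\int\frac{g(u)}{|u-v|}\,du\le C\|g\|_{L^\infty}^{1/3}|g|_0^{2/3}.
\end{equation}
These two facts prove \eqref{P1}.

Splitting the $t$-integral likewise gives $\mathsf a_f^2\le4\|f\|_{L^\infty}\int|t|^3f(v+t\omega)\,dt$. Hence $\|\mathsf a_f\|_{L^2}^2\le8\beta^{-1}\|f\|_{L^\infty}\nu_f(v)$. The approximation of $\mathcal R$ yields $\langle\mathsf a,\mathcal R\mathsf a\rangle\le\eps\|\mathsf a\|_{L^2}^2+C_\eps\|\mathsf a\|_{L^1}^2$, and $\|\mathsf a_f\|_{L^1}$ is bounded by \eqref{coulomb}. This proves \eqref{P2}.

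For \eqref{P3}, by symmetry it suffices to bound the part of \eqref{funk} where $|u_*|\ge|u|$ by the first term. There $|u_*|\ge|v|/2$, because $|u|^2+|u_*|^2\ge|v|^2$. Let $N=\|f\mathbf 1_{|\cdot|\ge|v|/2}\|$. If $|u|\le|v|/\sqrt k$, then $|u-v|\ge|v|/2$, and the distance $d$ from $E_{v,u}$ to the origin satisfies $d^2\ge(1-1/k)|v|^2$. This region contributes at most $C_1k^{-1}|g|_0N\jv^{1-k}$, with $C_1$ independent of $k$. We fix $k\ge8$ with $C_1/k\le\beta/100$. In the region $|u|>|v|/\sqrt k$, the plane integral is at most $CN\jv^{2-k}$ and the mass of $g$ is at most $k|v|^{-2}|g|_2$. By \eqref{coulomb} the contribution is at most $CN\jv^{2-k}|v|^{-4/3}\|g\|_{L^\infty}^{1/3}|g|_2^{2/3}$. This proves \eqref{P3}.

Finally, $v'=\frac12(v+v_*)+\frac r2e$ with $e\in\mathbb S^2$, and the image of $|\cos\theta|\,d\omega$ under $\omega\mapsto e$ is $\frac12de$. Since $e_y$ is uniformly distributed on $[-1,1]$, we get \eqref{marginal}.
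\end{proof}

In particular, $\|\jv^{-1}Q_+(f,g)\|\le C\|f\|\|g\|$. The next lemma is a version of Lions' compactness theorem \cite{Lio}.

\begin{lemma}\label{lem-weak}
Let $f_n(v)$ satisfy $\sup_n\|f_n\|<\infty$ and $f_n\rightharpoonup f$ weakly-$*$. Then $Q_+(f_n,f_n)\to Q_+(f,f)$ and $\nu_{f_n}\to\nu_f$ locally uniformly.
\end{lemma}

\begin{proof}
The statement on $\nu$ is clear. Let $|v|\le R$. Replacing $b$ by $\tilde b$ in \eqref{carleman} changes $Q_+(f_n,f_n)(v)$ by at most $C_R\int_0^\infty\int_0^\infty\langle t\rangle^{1-k}\langle s\rangle^{1-k}|b-\tilde b|\,dt\,ds$. By approximation and linearity, we may therefore assume that $b=b_1(|t|)b_2(|w|)$, with $b_i$ bounded and compactly supported. Then \eqref{carleman} equals $\pi\langle\mathsf a^1,\mathcal R\mathsf a^2\rangle$, where the functions $\mathsf a^i(\omega)=\int|t|b_i(|t|)f_n(v+t\omega)\,dt$ are uniformly bounded. Up to a uniformly small error, we may replace $\mathcal R$ by a finite-rank operator with smooth kernel. What remains is a finite sum of products of convolutions $\psi*f_n$ with $\psi\in L^1(\R^3)$, and these converge locally uniformly.
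\end{proof}

\subsection{The transport equation}

Let $0\le\nu(\bx,v)\le L\jv$. The solution of $v\cdot\nabla_\bx G+\nu G=q$, $G|_{\gamma_-}=h$ is $G=\cE_\nu h+\cS_\nu q$, where
\[
\cE_\nu h=e^{-\int_0^{t_b}\nu(\bx-\tau v,v)d\tau}h(\bx-t_bv,v),\qquad
\cS_\nu q=\int_0^{t_b}e^{-\int_0^s\nu(\bx-\tau v,v)d\tau}q(\bx-sv,v)\,ds,
\]
and $t_b\le2/|\xi|$ is the backward exit time. These formulas also define the trace on $\gamma_+$. If $\nu>0$, then $G(\bx,v)$ is an average of values of $h$ and $q/\nu$ at the same velocity $v$. We refer to this as the \emph{maximum principle}.

\begin{lemma}\label{lem-transport}
\textup{(i)} Let $\Phi\in\cW_A$ and $\phi\ge0$. For $\bx$ on the wall $y=\pm1$,
\begin{equation}\label{wall}
c(A,L)\|\phi\|_{L^1(y=\mp1)}\le\cJ[\cE_\nu(\phi\Phi)](\bx)\le C(A)\|\phi\|_{L^1(y=\mp1)}.
\end{equation}
\textup{(ii)} If also $\nu\ge\jv/L$, then for every $\eps>0$ there are $R$ and $C$ such that
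\begin{equation}\label{smooth}
\sup_{\bx}|\cS_\nu q(\bx)|_2\le\eps\|\jv^{-1}q\|+C\int_\Omega\sup_{|v|\le R}|q(\bx',v)|\,d\bx'.
\end{equation}
The supremum may be taken over $\Omega$ or over $\partial\Omega$.

\noindent\textup{(iii)} If $f\in X$, $v\cdot\nabla_\bx f=0$ and $f|_{\gamma_-}=\cM_{1,0}\cJ[f]$, then $f$ is a constant multiple of $\mu$.
\end{lemma}

\begin{proof}
(i) A flight between the walls has tangential displacement $\zeta=2(v_x,v_z)/|\xi|$. The image of $|\xi|e^{-|v|^2/A}dv$ under $v\mapsto\zeta$ is $C(4+|\zeta|^2)^{-2}d\zeta$, whose periodization is bounded. For the lower bound, keep only $1\le|\xi|\le2$ and $|\zeta|\le1$.

(ii) For large $R$, the velocities $|v|>R$ and the times $s\notin[1/R,R]$ contribute at most $\eps\|\jv^{-1}q\|$. In the remaining integral substitute $\bx'=\bx-sv$ for $v$. The Jacobian is $s^3$, and the multiplicity is bounded in terms of $R$.

(iii) The flux on each wall is the convolution of the flux on the other wall with a strictly positive probability density on $\mathbb T^2$. The nonconstant Fourier coefficients of this density have modulus less than one. So both fluxes equal the same constant.
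\end{proof}

\subsection{Pointwise bounds and entropy}

\begin{lemma}\label{lem-pos}
Let $F$ be a solution with $\Phi\in\cW_A$. Then $\cJ[F]$ and $\nu_F/\jv$ have positive lower bounds, and so does $F$ on $\Omega\times\{|v|\le R\}$ for every $R$.
\end{lemma}

\begin{proof}
We have $0\le\nu_F\le C\jv$. If the outgoing trace vanished, then Duhamel's formula along complete flights would give $F=0$. Hence $\cJ[F]\not\equiv0$. Since $F\ge\cE_{\nu_F}(\Phi\cJ[F])$, two applications of \eqref{wall} give $\cJ[F]\ge c>0$. It follows that
\begin{equation}\label{lower}
F\ge\cE_{\nu_F}(\Phi\cJ[F])\ge g(v):=c\exp\big(-A|v|^2-C\jv/|\xi|\big),
\end{equation}
and $\nu_F\ge\nu_g\ge c\jv$. The function $g$ is continuous, and positive for $\xi\ne0$. By \eqref{carleman} and Fatou's lemma, $Q_+(g,g)$ is everywhere positive and lower semicontinuous. The maximum principle gives the last claim.
\end{proof}

Let $\mathcal O$ be the open set of $F\in X$, of any sign, with $\inf\nu_F/\jv>0$. On $\mathcal O$ define the continuous function
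\[
\Lambda(F)=\max\big\{\|F\|,\ \sup\jv/\nu_F\big\}.
\]
We have $|\nu_F-\beta\rho_F|v||\le\beta|F|_1$. Thus, if $\nu_F\ge\jv/L$ and $|F|_2\le L$, then
\begin{equation}\label{nu-large}
\beta\rho_F\ge L^{-1},\qquad \nu_F\ge\tfrac12\beta\rho_F\jv\quad\text{for }|v|\ge R(L).
\end{equation}

\begin{lemma}\label{lem-gauss}
Let $0\le F\in X$ solve $v\cdot\nabla_\bx F=\kappa Q(F,F)$ for some $\kappa>0$. Suppose that
\[
F|_{\gamma_-}\le Le^{-|v|^2/L},\qquad \sup_\bx|F|_2\le L,\qquad \nu_F\ge\jv/L .
\]
Then $F\le Ce^{-a|v|^2}$, where $a,C>0$ depend only on $L$.
\end{lemma}

\begin{proof}
We use only the maximum principle, in which $\kappa$ cancels. By \eqref{P2},
\[
\|F\|_{L^\infty}\le\max\big\{L,\ \tfrac12\|F\|_{L^\infty}+C\|F\|_{L^\infty}^{2/3}\big\},
\]
so $\|F\|_{L^\infty}\le C$. By \eqref{P3} and \eqref{nu-large}, $P(F,F)\le\frac12\nu_F\jv^{-k}\|F\|$ for $|v|\ge R(L)$. Hence $\|F\|\le\max\{C,\frac12\|F\|\}$.

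Now let $N=N(L)$ bound both $\|F\|$ and $\|e^{|v|^2/(2L)}F|_{\gamma_-}\|$. For $s\ge0$ put
\begin{equation}\label{weight}
W_s(v)=\exp\big(a\min\{|v|^2,s\}\big),\qquad\text{so that}\quad W_s(v)\le W_s(v')W_s(v_*').
\end{equation}
Let $G=W_sF$, and suppose that $\|G\|\le3N$. Choose $R$ large, depending only on $L$, and then $a\le1/(2L)$ with $e^{aR^2}\le2$. Then $|G|_0\le2\rho_F+CNR^{3-k}\le3\rho_F$. By \eqref{P3} and \eqref{nu-large},
\[
W_sQ_+(F,F)\le P(G,G)\le\tfrac32N\nu_F\jv^{-k}\qquad\text{for }|v|\ge R.
\]
For $|v|\le R$ we have $G\le2F$. The maximum principle therefore improves the bound to $\|G\|\le2N$. Since $\|W_sF\|$ is continuous in $s$ and at most $N$ at $s=0$, it never exceeds $2N$. Let $s\to\infty$.
\end{proof}

For $H\ge0$, write $\mathcal N_Hf=2P(H,|f|)+H\nu_{|f|}$.

\begin{lemma}\label{lem-tail}
Suppose that $\Lambda(F)\le L$, $\|\jv H\|\le L$, and $|H|_0\le3\rho_F$ at every $\bx$. Then
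\begin{equation}\label{tail}
\mathcal N_Hf\le\tfrac12\nu_F\jv^{-k}\|f\|\qquad\text{for }|v|\ge R(L),\ f\in X.
\end{equation}
If moreover $H=e^{a|v|^2}H_0$ with $a\ge0$, and $f\in X$ satisfies $|v\cdot\nabla_\bx f+\nu_Ff|\le\mathcal N_{H_0}f$, then
\begin{equation}\label{tail2}
\|e^{a|v|^2}f\|\le C(L,a)\big(\|f\|+\|e^{a|v|^2}f|_{\gamma_-}\|\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{P3}, $\mathcal N_Hf\le(\frac6{100}\beta\rho_F+C|v|^{-1/3})\jv^{1-k}\|f\|$ for $|v|\ge1$. Now \eqref{tail} follows from \eqref{nu-large}. By \eqref{weight}, $W_s\mathcal N_{H_0}f\le\mathcal N_H(W_sf)$. So the maximum principle gives
\[
\|W_sf\|\le\max\big\{e^{aR^2}\|f\|,\ \|e^{a|v|^2}f|_{\gamma_-}\|,\ \tfrac12\|W_sf\|\big\}.
\]
Let $s\to\infty$.
\end{proof}

We also need the Darroz\`es--Guiraud inequality \cite{DG}. With the usual abbreviations, the entropy dissipation is
\[
D=\frac14\iiint B\,(F'F_*'-FF_*)\log\frac{F'F_*'}{FF_*}\,d\omega\,dv_*\,dv .
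\]

\begin{lemma}\label{lem-entropy}
Every solution with $\Phi\in\cW_A$ satisfies
\begin{equation}\label{entropy}
\int_\Omega D\,d\bx\le\int_{\gamma_-}F\log\Phi\,d\gamma-\int_{\gamma_+}F\log\Phi\,d\gamma .
\end{equation}
For $\Phi=\cM_{1,0}$, the only solution is $m\mu$.
\end{lemma}

\begin{proof}
Along almost every characteristic, $F$ is positive and Lipschitz, and
\[
v\cdot\nabla_\bx(F\log F-F)=Q_+(F,F)\log F-\nu_FF\log F.
\]
The boundary terms, the last term, and the positive part of $Q_+(F,F)\log F$ are integrable. By Tonelli's theorem, so is the negative part. The usual symmetrization is therefore justified, and $\int D=\int_{\gamma_-}F\log F\,d\gamma-\int_{\gamma_+}F\log F\,d\gamma$. With $J=\cJ[F]$, the integral of $F\log(F/(J\Phi))$ vanishes on $\gamma_-$, and it is nonnegative on $\gamma_+$ by Jensen's inequality. This gives \eqref{entropy}.

If $\Phi=\cM_{1,0}$, the right side of \eqref{entropy} vanishes by conservation of mass and energy. Then $Q(F,F)=0$, and Lemma~\ref{lem-transport}(iii) applies.
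\end{proof}

\section{A priori estimates for planar flows}\label{sec3}

\begin{proposition}\label{prop-planar}
Let $F$ be a planar solution with planar $\Phi\in\cW_A$. There are positive constants, depending only on $A$ and $m$, such that
\[
c\le\cJ[F]\le C,\qquad \rho_F\ge c,\qquad \nu_F\ge c\jv,\qquad F\le Ce^{-a|v|^2}.
\]
\end{proposition}

\begin{proof}
Let $J_\pm$ be the fluxes at $y=\pm1$, let $\xi_\pm=\max\{\pm\xi,0\}$, and put
\[
\rho=\rho_F,\quad j=\int|\xi|F\,dv,\quad p=\int\xi^2F\,dv,\quad \ell_\pm=\int\xi_\pm^3F\,dv,\quad Y=\iint r^3FF_*\,dv\,dv_*.
\]
If $|\psi|\le C\jv^2$, then $\int\xi\psi F\,dv$ is Lipschitz in $y$, with derivative $\int\psi Q(F,F)\,dv$. Recall that $\int_{-1}^1\rho\,dy=2m$.

\step{Step 1. Wall fluxes.}
By the conservation laws, $\int\xi F\,dv=0$, and $p>0$ is constant. The total outgoing energy flux equals the incoming one, which is at most $C(J_++J_-)$. Evaluating $p$ at each wall, and using the Cauchy--Schwarz inequality on the outgoing half, we get
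\[
cJ_\pm\le p\le C\big(J_\pm(J_++J_-)\big)^{1/2}.
\]
Together with \eqref{entropy} and $|\log\Phi|\le C\jv^2$, this gives
\begin{equation}\label{S1}
cp\le J_\pm\le Cp,\qquad \int|\xi|\jv^2F(\pm1,v)\,dv\le Cp,\qquad \int_{-1}^1D\,dy\le Cp.
\end{equation}

\step{Step 2. Moments of the normal velocity.}
Put $s=|\xi|+|\xi_*|$. Since $\xi'=\xi-r\omega_y\cos\theta$ and $\xi_*'=\xi_*+r\omega_y\cos\theta$,
\[
(\xi'_+)^2+(\xi'_{*+})^2\ge\big(r|\omega_y\cos\theta|-s\big)_+^2\ge\tfrac12r^2\omega_y^2\cos^2\theta-s^2 .
\]
The integral $\int B_0\,\omega_y^2\cos^2\theta\,d\omega$ is a positive continuous function of the direction of $v-v_*$. Hence there is $M_0$ such that
\[
\int B\big[(\xi'_+)^2+(\xi'_{*+})^2-\xi_+^2-\xi_{*+}^2\big]d\omega\ge
\begin{cases}c\,r^3,&r\ge M_0s,\\ -\beta M_0s\,(\xi_+^2+\xi_{*+}^2),&r<M_0s.\end{cases}
\]
Because the net mass flux vanishes, $j=2\int\xi_+F\,dv$. By H\"older's inequality,
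\[
\iint s\,\xi_+^2FF_*=\rho\ell_++2\int\xi_+F\,dv\int\xi_+^2F\,dv\le3\rho\ell_+ .
\]
Testing the equation with $\xi_+^2$ therefore gives
\begin{equation}\label{gronwall}
\ell_+'\ge c\iint_{r\ge M_0s}r^3FF_*-C\rho\ell_+ .
\end{equation}
Gr\"onwall's inequality, run backward from $y=1$, and \eqref{S1} yield $\ell_+\le Cp$. By symmetry $\ell_-\le Cp$. Integrating \eqref{gronwall}, and using $\iint_{r<M_0s}r^3FF_*\le C\rho(\ell_++\ell_-)$, we obtain
\begin{equation}\label{S2}
\int|\xi|^3F\,dv\le Cp,\qquad \int_{-1}^1Y\,dy\le Cp.
\end{equation}
H\"older's inequality now gives $p^3\le\rho(Cp)^2$ and $p^2\le j\,Cp$. Thus
\begin{equation}\label{S2b}
\rho\ge cp,\qquad j\ge cp,\qquad p\le C,
\end{equation}
where the last bound follows by integrating the first.

\step{Step 3. Uniform integrability of the density.}
For $M\ge4$ let
\[
\sigma=\iiint BFF_*,\qquad \sigma_M=\iiint BFF_*\mathbf 1_{M|\xi|<r}.
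\]
The pre-post collisional change of variables and \eqref{marginal} give
\[
\iiint BF'F_*'\mathbf 1_{M|\xi|<r}=\iiint BFF_*\mathbf 1_{|\xi'|<r/M}\le C\sigma/M .
\]
For $s,t>0$ we have $s\le\sqrt M\,t+\frac4{\log M}(s-t)\log\frac st$. Consequently
\begin{equation}\label{sigma}
\sigma_M\le\frac{C\sigma}{\sqrt M}+\frac{16D}{\log M}.
\end{equation}
Also $\sigma\le\sigma_M+\beta M\rho j$. Taking a fixed large $M$, we find $\sigma\le C(\rho j+D)$. Testing the equation with $\operatorname{sgn}\xi$ gives $|j'|\le2\sigma$. By Gr\"onwall's inequality, \eqref{S1} and \eqref{sigma},
\begin{equation}\label{S3}
j\le Cp,\qquad \int_{-1}^1\sigma\,dy\le Cp,\qquad \int_{-1}^1\sigma_M\,dy\le\frac{Cp}{\log M}\quad(M\ge4).
\end{equation}
Choose a constant $\eta_0>0$ with $\eta_0j\le p/2$. Then $\int_{|\xi|>\eta_0}\xi^2F\,dv\ge p/2$. By \eqref{S2} and the Cauchy--Schwarz inequality, $\int_{|\xi|>\eta_0}|\xi|F\,dv\ge cp$. Let $0<\eta\le\eta_0/8$ and $M=\eta_0/(2\eta)$. If $|\xi|\le\eta$ and $|\xi_*|>\eta_0$, then $r\ge|\xi_*|/2>M|\xi|$. Hence
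\[
\sigma_M\ge cp\int_{|\xi|\le\eta}F\,dv .
\]
Since $\int_{|\xi|>\eta}F\,dv\le j/\eta$, we conclude that for every interval $I\subset[-1,1]$,
\begin{equation}\label{equi}
\int_I\rho\,dy\le\frac C{\log(\eta_0/2\eta)}+\frac{Cp|I|}\eta .
\end{equation}
Taking $I=[-1,1]$ and $\eta$ small shows that $p\ge c$. So $p$, $j$ and $J_\pm$ are bounded above and below, and $\rho\ge c$. Moreover,
\begin{equation}\label{nu0}
\nu_F\ge\beta\int|\xi-\xi_*|F_*\,dv_*\ge\tfrac12\beta j\ge\nu_0>0,
\end{equation}
as one sees by keeping only those $\xi_*$ whose sign is opposite to that of $\xi$.

\step{Step 4. The density bound.}
By Duhamel's formula and \eqref{nu0},
\begin{equation}\label{duhamel}
F(y,v)\le Ce^{-|v|^2/A}+\int_{-1}^1\frac{e^{-\nu_0|y-y'|/|\xi|}}{|\xi|}\,Q_+(F,F)(y',v)\,dy'.
\end{equation}
Let $s\in\{0,2\}$. By \eqref{marginal} and $\langle v'\rangle^s\le\jv^s+\langle v_*\rangle^s$, we have $\int\jv^sQ_+(F,F)\,dv_x\,dv_z\le C\rho|F|_s$ for almost every $\xi$. Hence, for every $\eta>0$,
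\begin{equation}\label{slow}
\int_{|\xi|\le\eta}\jv^sF(y,v)\,dv\le C+C_2\int_{-1}^1\mathsf k\Big(\frac{y-y'}\eta\Big)(\rho|F|_s)(y')\,dy',
\qquad \mathsf k(t)=\int_0^1e^{-\nu_0|t|/w}\frac{dw}w .
\end{equation}
Note that $\int_\R\mathsf k=2/\nu_0$.

Let $\rho^*=\sup\rho$, which is finite because $F\in X$, and let $C_3$ be the upper bound for $j$. Take $s=0$ and $\eta=2C_3/\rho^*$. Then $\int_{|\xi|>\eta}F\,dv\le\rho^*/2$, so
\[
\frac{\rho^*}2\le C+C_2\,\rho^*\sup_y\int_{-1}^1\mathsf k\Big(\frac{y-y'}\eta\Big)\rho(y')\,dy'.
\]
Write $\mathsf k=\mathsf k_1+\mathsf k_2$, where $\mathsf k_1$ is bounded with compact support and $\|\mathsf k_2\|_{L^1}\le(16C_2C_3)^{-1}$. The contribution of $\mathsf k_2$ to the integral is at most $\eta\rho^*\|\mathsf k_2\|_{L^1}\le1/(8C_2)$. That of $\mathsf k_1$ is at most $C\int_I\rho\,dy$, with $|I|\le C/\rho^*$. By \eqref{equi}, this is also at most $1/(8C_2)$ once $\rho^*$ exceeds a constant. Therefore $\rho^*\le C$.

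\step{Step 5. Tangential velocities.}
Let $S(y)=\int\xi^2vF\,dv\in\R^3$. In a collision, $\xi v+\xi_*v_*$ changes by
\[
\tfrac12\big[(\xi'-\xi_*')(v'-v_*')-(\xi-\xi_*)(v-v_*)\big],
\]
which has length at most $r^2$. Thus $|S'|\le CY$, and $|S|\le C$ by \eqref{S1} and \eqref{S2}. For every $v_*$ we have $pv_*=S-\int\xi^2(v-v_*)F\,dv$. By H\"older's inequality and \eqref{S2},
\[
p^3|v_*|^3\le C+C\int r^3F\,dv .
\]
Integrating against $F_*$ gives $|F|_3\le C(1+Y)$. Hence $\int_{-1}^1|F|_3\,dy\le C$.

Since $\int\jv^2Q_+(F,F)\,dv\le C\rho|F|_3$, formula \eqref{duhamel} gives $\int_{|\xi|>\eta}\jv^2F\,dv\le C/\eta$ for $\eta\le1$. Adding \eqref{slow} with $s=2$, we get
\[
\sup_y|F|_2\le C/\eta+C\eta\sup_y|F|_2 .
\]
A small $\eta$ yields $|F|_2\le C$. Now $\nu_F\ge\max\{\nu_0,\beta\rho|v|-C\}\ge c\jv$, and Lemma~\ref{lem-gauss} gives the Gaussian bound.
\end{proof}

\section{Compactness and the linearized problem}\label{sec4}

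From now on solutions need not be planar.

\subsection{Compactness}

We use the averaging lemma of \cite{GLPS} in this form: if $F_n$ and $v\cdot\nabla_\bx F_n$ are bounded in $L^2(\Omega\times\R^3)$ and $\chi\in C_c^\infty(\R^3)$, then $\int\chi F_n\,dv$ is relatively compact in $L^2_{\rm loc}(\Omega)$.

\begin{lemma}\label{lem-compact}
Let $F_n$ be solutions with the same $m$, with laws $\Phi_n\in\cW_A$, and with $\Lambda(F_n)\le L$. A subsequence converges weakly-$*$ to a solution $F$ for some law $\Phi\in\cW_A$, and $\Lambda(F)\le L$. Along this subsequence the following statements hold.
\begin{enumerate}
\item[(i)] If $\Phi_n\to\Phi_0$ in $L^1(\gamma_-)$, then $\Phi=\Phi_0$. If $\Phi_n\to\Phi_0$ in $X_-$, then $F_n\to F$ in $X$.
\item[(ii)] If $F$ is planar, then $\Lambda(F_n)\le\Lambda_0$ for large $n$. Here $\Lambda_0=\Lambda_0(A,m)$ does not depend on $L$.
\end{enumerate}
\end{lemma}

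\begin{proof}
Put $J_n=\cJ[F_n]$ and $h_n=J_n\Phi_n$. We may assume that $(F_n,J_n,h_n)\rightharpoonup(F,J,h)$ weakly-$*$. Then $F\ge0$, $\bar F=m$ and $\Lambda(F)\le L$. By the averaging lemma and a diagonal argument, we may also assume that $F_n(\bx,\cdot)\rightharpoonup F(\bx,\cdot)$ for almost every $\bx$. Let $\cE=\cE_{\nu_F}$ and $\cS=\cS_{\nu_F}$. Then
\begin{equation}\label{decomp}
F_n=\cE h_n+\cS Q_+(F,F)+\cS q_n,\qquad q_n=Q_+(F_n,F_n)-Q_+(F,F)-\nu_{F_n-F}F_n .
\end{equation}
Lemma~\ref{lem-weak}, dominated convergence and \eqref{smooth} show that
\begin{equation}\label{error}
\sup_\bx|\cS q_n(\bx)|_2\to0,
\end{equation}
in $\Omega$ and on $\partial\Omega$. Passing to the weak limit in \eqref{decomp} gives $F=\cE h+\cS Q_+(F,F)$ and $\cJ[F]=J$. The linear conditions defining $\cW_A$ pass to the limit, so $h=J\Phi$ with $\Phi\in\cW_A$. Thus $F$ is a solution, and $J>0$ by Lemma~\ref{lem-pos}.

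(i) If $\Phi_n\to\Phi_0$ in $L^1(\gamma_-)$, then $h=J\Phi_0$. Suppose that the convergence holds in $X_-$. Applying $\cJ$ to \eqref{decomp} gives
\[
J_n-J=\cJ[\cE((J_n-J)\Phi_0)]+o(1)\quad\text{uniformly on }\partial\Omega .
\]
By \eqref{wall}, the first term on the right is an integral operator with bounded kernel, applied to $J_n-J$. Hence $J_n\to J$ pointwise, then in $L^1$, and then uniformly. By \eqref{decomp}, $\sup_\bx|F_n-F|_2\to0$. By \eqref{P1}, $q_n\to0$ uniformly on bounded sets of velocities, and therefore $F_n\to F$ uniformly on these sets. The uniform Gaussian bound of Lemma~\ref{lem-gauss} controls the large velocities.

(ii) The traces $h$ and $J$ are planar, hence so is $\Phi$, and Proposition~\ref{prop-planar} applies to $F$. In the rest of the proof, constants depend only on $A$ and $m$. The integrals of $J_n$ over the two walls converge to $J_\pm\in[c,C]$. Apply $\cJ$ to \eqref{decomp}, and use \eqref{wall} and \eqref{error}. For large $n$ this gives $c\le J_n\le C$ everywhere. With $g$ as in \eqref{lower}, we then have
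\[
g-|\cS q_n|\le F_n\le C\jv^{-k}+|\cS q_n| .
\]
By \eqref{error}, $|F_n|_2\le C$ and $\nu_{F_n}\ge c\jv$ for large $n$. Lemma~\ref{lem-gauss} now bounds $\|F_n\|$.
\end{proof}

\subsection{An analytic formulation}

Let $\mathbb X=X\times L^\infty(\partial\Omega)$. For $\Phi\in X_-$ and $(F,J)\in\mathcal O\times L^\infty(\partial\Omega)$, define
\[
G=\cE_{\nu_F}(J\Phi)+\cS_{\nu_F}Q_+(F,F),\qquad \Psi(\Phi;F,J)=\big(F-G,\ J-\cJ[G]+\bar F-m\big)\in\mathbb X .
\]
The map $\Psi$ is real analytic. Indeed, near a given $F_0$, the function $G$ is obtained by a Neumann series from
\[
G=\cE_{\nu_{F_0}}(J\Phi)+\cS_{\nu_{F_0}}\big[Q_+(F,F)-\nu_{F-F_0}G\big].
\]
If $\Phi\in\cW_A$ and $\Psi=0$, then conservation of mass gives $\int_{\partial\Omega}(J-\cJ[F])=0$. Hence $\bar F=m$ and $J=\cJ[F]$. So the solutions are exactly the zeros of $\Psi$ with $F\ge0$. Traces are bounded by the norm in $X$, and we identify a solution $F$ with $(F,\cJ[F])$.

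\begin{lemma}\label{lem-sign}
Let $F_0$ be a solution with law in $\cW_A$. If $\Phi\in\cW_A$ and $(F,J)$ is a zero of $\Psi(\Phi;\cdot)$ sufficiently close to $F_0$ in $\mathbb X$, then $F\ge0$.
\end{lemma}

\begin{proof}
Fix $R$ large in terms of $\Lambda(F_0)$. By Lemma~\ref{lem-pos}, close to $F_0$ we have $J>0$, $F>0$ for $|v|\le R$, and $\Lambda(F)\le2\Lambda(F_0)$. Write $F=F^+-F^-$. Since $F^-$ is supported in $|v|>R$, we have $|F^+|_0\le2\rho_F$, and $\Theta_v(F^-)\le CR^{-1/3}\|F^-\|$ for $|v|\ge R$. By \eqref{P3} and \eqref{nu-large},
\[
Q_+(F,F)\ge-2P(F^+,F^-)\ge-\tfrac12\nu_F\jv^{-k}\|F^-\|\qquad\text{for }|v|\ge R .
\]
The maximum principle gives $\|F^-\|\le\frac12\|F^-\|$.
\end{proof}

At a solution $F$, with $\cE=\cE_{\nu_F}$ and $\cS=\cS_{\nu_F}$, the derivative of $\Psi$ in $(F,J)$ is $I-\cK$, where
\[
\cK(f,\phi)=(g,\ \cJ[g]-\bar f),\qquad g=\cS Kf+\cE(\phi\Phi),\qquad Kf=Q_+(F,f)+Q_+(f,F)-\nu_fF .
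\]
By conservation of mass again, the kernel of $I-\cK$ consists of the solutions of \eqref{LIN}.

\begin{lemma}\label{lem-fredholm}
At every solution, $I-t\cK$ is Fredholm of index zero on $\mathbb X$ for $0\le t\le1$. Thus $I-\cK$ is invertible exactly when $F$ is nondegenerate. The solution $m\mu$ for $\Phi=\cM_{1,0}$ is nondegenerate.
\end{lemma}

\begin{proof}
We use two standard facts. First, let $\iota$ be a bounded operator into a Hilbert space. If $\|\mathcal Tu\|\le\eps\|u\|+C_\eps\|\iota u\|$ for every $\eps>0$, then $\mathcal T$ is weakly compact. Indeed, by the Hahn--Banach theorem, $\mathcal T^*$ maps the unit ball to within $\eps$ of a weakly compact set. Second, on an $L^\infty$ space such as $\mathbb X$, the product of two weakly compact operators is compact \cite[Section VI.7]{DS}.

\step{Step 1. The Fredholm property.}
By Lemmas~\ref{lem-pos} and~\ref{lem-gauss}, we may use \eqref{tail} with $H=F$. Thus, for large $R$,
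\[
\cS K=\mathcal A+\mathcal B,\qquad \mathcal A=\cS\mathbf 1_{|v|\le R}K,\qquad \|\mathcal B\|_{X\to X}\le\tfrac12 .
\]
By \eqref{P1}, for any $R'$ and $\eps>0$,
\begin{equation}\label{Klocal}
\sup_{|v|\le R'}|Kf(\bx,v)|\le\eps\|f\|+C_{\eps,R'}|f(\bx)|_2 .
\end{equation}
Combining this with \eqref{smooth}, we find that for every $\eps>0$,
\[
\sup_\bx|\cS Kf(\bx)|_2\le\eps\|f\|+C_\eps\|\jv^4f\|_{L^2(\Omega\times\R^3)} .
\]
It follows that $f\mapsto\cJ[\cS Kf]$ is weakly compact. Using \eqref{Klocal} once more, so is $\mathcal A\,\cS K$. By \eqref{wall}, $\phi\mapsto\cJ[\cE(\phi\Phi)]$ is weakly compact as well.

The weakly compact operators form an ideal. Modulo this ideal, the second component of $\cK$ vanishes, and $(\cS K)^n=\mathcal B^{n-1}\cS K$ by induction. For large $n$, therefore, $\cK^n=\mathcal C+\mathcal D$ with $\|\mathcal C\|<1$ and $\mathcal D$ weakly compact. Then $I-t^n\cK^n=(I-t^n\mathcal C)(I-\mathcal D_t)$, where $\mathcal D_t$ is weakly compact. Since $\mathcal D_t^2$ is compact, $I-t^n\cK^n$ is Fredholm. Hence so is its factor $I-t\cK$, and the index is zero by continuity in $t$.

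\step{Step 2. The equilibrium.}
Let $f\in X$ solve \eqref{LIN} with $F=m\mu$. Apply \eqref{tail2} with $H_0=m\mu$ and $a=1/4$. This is allowed, since $|H|_0=2^{3/2}m<3m$. We get $\|f/\sqrt\mu\|<\infty$, so we may multiply \eqref{LIN} by $\varphi=f/\mu$ and integrate:
\[
\frac12\Big(\int_{\gamma_+}-\int_{\gamma_-}\Big)\frac{f^2}\mu\,d\gamma+\frac m4\int_\Omega\iiint B\mu\mu_*(\varphi'+\varphi_*'-\varphi-\varphi_*)^2=0 .
\]
The boundary term is nonnegative by the Cauchy--Schwarz inequality. So the second integral vanishes, and with it the collision term in \eqref{LIN}. By Lemma~\ref{lem-transport}(iii) and $\bar f=0$, we get $f=0$.
\end{proof}

\section{Construction of steady solutions}\label{sec5}

\subsection{A continuation principle}

Let $\mathbb X_0\subset\mathbb X$ be either the subspace of planar elements, or the subspace of elements with period $1/n$ in $x$ and $z$ for some $n\ge1$. Let $\lambda\mapsto\Phi_\lambda$ be an analytic curve from $\R$ into $X_-$, made of laws with the same symmetry. We assume that it stays in some $\cW_A$ on each bounded interval. Let $\Sigma$ be the set of pairs $(\lambda,F)$ such that $F\in\mathbb X_0$ is a solution with law $\Phi_\lambda$. For $Z\subset\Sigma$, write $Z_\lambda$ for the fiber over $\lambda$.

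\begin{proposition}\label{prop-cont}
Let $Z$ be open and closed in $\Sigma$. Suppose that $\Lambda(F)$ is bounded on $Z$ over each bounded interval, and that $Z_0$ consists of one nondegenerate solution. Then $Z_\lambda$ is nonempty for every $\lambda$. For all $\lambda$ outside a locally finite set that does not contain $0$, it contains a nondegenerate solution.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-compact}(i), $Z$ is compact over compact intervals. By Lemma~\ref{lem-sign}, it is open in the zero set of $\Psi(\Phi_\lambda;\cdot)$ in $\R\times\mathbb X_0$. At a point of $Z$, averaging over the relevant translations is a projection onto $\mathbb X_0$ that commutes with $\cK$. So $I-t\cK$ is also Fredholm on $\mathbb X_0$ for $0\le t\le1$, and its index there is zero. Let $Z^*$ be the set of nondegenerate points of $Z$.

\step{Step 1. Local structure.}
Fix $z_0=(\lambda_0,F_0)\in Z$. The Lyapunov--Schmidt reduction in $\mathbb X_0$ gives analytic maps $u(\lambda,t)\in\mathbb X_0$ and $h(\lambda,t)\in\R^d$, with $t\in\R^d$, such that
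\[
Z=\{(\lambda,u(\lambda,t)):h(\lambda,t)=0\}\quad\text{near }z_0 .
\]
At these points, $I-\cK$ is invertible on $\mathbb X_0$ if and only if $\det\partial_th\ne0$. On $\mathbb X$, the determinant of a finite-dimensional Schur complement is an analytic function $\Delta(\lambda,t)$, which vanishes exactly where the derivative of $\Psi$ at $(\Phi_\lambda,u(\lambda,t))$ is not invertible. Invertibility on $\mathbb X$ implies invertibility on $\mathbb X_0$. So, with $g=\Delta\det\partial_th$, the set $Z^*$ corresponds to $\{h=0,\ g\ne0\}$.

Extend $h$ and $g$ to complex $(\lambda,t)$. The germ $\{h=0\}$ has finitely many irreducible components. Consider those not contained in $\{g=0\}$. By the implicit function theorem, each is a complex curve on which $\lambda$ is not constant. Near the base point, these curves are otherwise disjoint, $g$ has no other zero on them, and each has an injective holomorphic parametrization $s\mapsto(\lambda(s),t(s))$ by a disc; see \cite[Chapter 1]{Chi}.

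Complex conjugation permutes these curves. A curve that is not invariant has no real point except the base point. On an invariant curve, conjugation induces an antiholomorphic involution, which is $s\mapsto\bar s$ in a suitable coordinate. Its real points then form two half-branches, $s>0$ and $s<0$, and $\lambda$ is strictly monotone along each. We conclude that, near $z_0$, the set $Z^*\setminus\{z_0\}$ consists of an \emph{even} number of disjoint half-branches ending at $z_0$. Each is a graph over a one-sided neighborhood of $\lambda_0$.

\step{Step 2. Parity.}
Let $N(\lambda)$ be the number of points of $Z^*_\lambda$, and fix $\lambda_0$. By Step 1 and compactness, only finitely many points of $Z_{\lambda_0}$ lie in the closure of $Z^*$. For $\lambda\ne\lambda_0$ near $\lambda_0$, all points of $Z^*_\lambda$ lie on the half-branches ending at these points. So $N$ is finite and constant on each side of $\lambda_0$, and the two values have an even sum. Thus $N$ is locally constant outside a locally finite set, and it has one fixed parity outside that set. By compactness and the implicit function theorem, $N=1$ near $\lambda=0$. Hence $N$ is odd outside the exceptional set. For exceptional $\lambda$, the fiber $Z_\lambda$ is nonempty by compactness.
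\end{proof}

\subsection{Proofs of the theorems}

Given $\Phi^0,\Phi\in\cW_A$, we use the analytic curve
\begin{equation}\label{path}
\Phi_\lambda=\Phi^0\cos^2\lambda+\Phi\sin^2\lambda\in\cW_A ,
\end{equation}
which reaches $\Phi$ at $\lambda=\pi/2$. After increasing $A$, we may assume that $\cM_{1,0}\in\cW_A$. By Lemmas~\ref{lem-entropy} and~\ref{lem-fredholm}, the only solution for $\cM_{1,0}$ is $m\mu$, and it is nondegenerate.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm1}]
The bounds are those of Proposition~\ref{prop-planar}. For existence, apply Proposition~\ref{prop-cont} in the planar subspace, with the curve \eqref{path}, $\Phi^0=\cM_{1,0}$ and $Z=\Sigma$. If planar laws in $\cW_A$ converge to $\cM_{1,0}$ in $X_-$, then any corresponding planar solutions converge to $m\mu$ in $X$, by Proposition~\ref{prop-planar} and Lemma~\ref{lem-compact}(i). Uniqueness therefore follows from the implicit function theorem at $m\mu$.
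\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm2}]
The map $(T,U)\mapsto\cM_{T,U}\in X_-$ is analytic on the set of bounded data with $\inf T>0$. Apply Proposition~\ref{prop-cont} in the planar subspace, with $\Phi_\lambda=\cM_{1,(\pm\lambda,0,0)}$ and $Z=\Sigma$. The required bound comes from Proposition~\ref{prop-planar}. This gives $\mathfrak A$ and $F_\alpha$. Fix $\alpha\notin\mathfrak A$, and let $\Phi^0$ be the law of $F_\alpha$.

(a) Put $\tau=\|\delta\vartheta\|_{L^\infty}$. By Lemma~\ref{lem-fredholm} and the analytic implicit function theorem, for small $\tau$ there is a locally unique zero $(F,J)$ of $\Psi$. It is analytic in $\delta\vartheta$, and its distance from $F_\alpha$ in $\mathbb X$ is at most $C\tau$. By Lemma~\ref{lem-sign} it is a solution, and Lemma~\ref{lem-gauss} gives it a Gaussian bound uniform in $\tau$. The difference $f=F-F_\alpha$ satisfies
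\[
v\cdot\nabla_\bx f+\nu_Ff=Q_+(F,f)+Q_+(f,F_\alpha)-\nu_fF_\alpha,\qquad |f|\le C\tau e^{-c|v|^2}\ \text{ on }\gamma_- .
\]
For small $a$ and $\tau$, Lemma~\ref{lem-tail} applies with $H_0=\max\{F,F_\alpha\}$. It gives $\|e^{a|v|^2}f\|\le C\tau$.

(b) Choose $A$ so that $\cW_A$ contains all the laws in question, and let $\Lambda_0$ be as in Lemma~\ref{lem-compact}(ii). Applied to a constant sequence, that lemma shows that $\Lambda(F_\alpha)\le\Lambda_0$. Let $|\cdot|_*$ be a continuous norm on $X$ that metrizes weak-$*$ convergence on bounded sets. The solution $F_\alpha$ is isolated in $X$. Hence, by Lemma~\ref{lem-compact}(i), there is $\eta>0$ such that $F_\alpha$ is the only solution for $\Phi^0$ with
\begin{equation}\label{box}
\Lambda(F)\le2\Lambda_0,\qquad |F-F_\alpha|_*\le2\eta .
\end{equation}

We claim that, if a law in $\cW_A$ is close enough to $\Phi^0$ in $L^1(\gamma_-)$, then each of its solutions satisfying \eqref{box} in fact has $\Lambda(F)\le\Lambda_0$ and $|F-F_\alpha|_*\le\eta$. Otherwise take a sequence of counterexamples, with laws converging to $\Phi^0$ in $L^1(\gamma_-)$. By Lemma~\ref{lem-compact}(i), a subsequence converges weakly-$*$ to a solution for $\Phi^0$ that satisfies \eqref{box}. This limit is the planar solution $F_\alpha$, and Lemma~\ref{lem-compact}(ii) gives a contradiction.

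For $L^{-1}\le T\le L$, the law \eqref{Couette} satisfies $\|\Phi-\Phi^0\|_{L^1(\gamma_-)}\le C\|T-1\|_{L^1}$. So, for small $\delta_1$, the claim applies along the whole curve \eqref{path}. Take $\mathbb X_0=\mathbb X$. By the claim, the set $Z\subset\Sigma$ defined by \eqref{box} is open and closed, and $Z_0=\{F_\alpha\}$. Proposition~\ref{prop-cont} gives the solution.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm3}]
In both cases we use the curve \eqref{path} with $\Phi^0=\cM_{1,0}$.

(a) A weak-$*$ limit of functions with periods $1/n\to0$ is planar. By Lemma~\ref{lem-compact}(ii), there is therefore $n_0(A,m)$ with the following property: for $n\ge n_0$, no $1/n$-periodic solution with law in $\cW_A$ has $\Lambda_0<\Lambda(F)\le2\Lambda_0$. So, in the $1/n$-periodic subspace, the set $Z=\{(\lambda,F)\in\Sigma:\Lambda(F)\le2\Lambda_0\}$ is open and closed. Also $Z_0=\{m\mu\}$. Proposition~\ref{prop-cont} applies.

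(b) Let $F$ be a solution with a law $\Phi\in\cW_A$, and put $G=F/m$ and $J=\cJ[G]$. Then $v\cdot\nabla_\bx G=mQ(G,G)$ and $\bar G=1$. Suppose that $\Lambda(G)\le L$. Integration along characteristics, with $\nu=0$, gives
\[
G=\cE_0(J\Phi)+e,\qquad |e|\le C(L,A)\jv^{-k}\min\{1,\ m\jv/|\xi|\}.
\]
Thus $\sup_\bx|e|_2$ is as small as we wish when $m$ is small in terms of $L$ and $A$. In the rest of this paragraph, constants depend only on $A$. Since $\frac12\iint\cE_0(J\Phi)\,dv\,d\bx=\int_{\gamma_-}J\Phi\,dv\,dS_\bx$, the condition $\bar G=1$ gives $c\le\|J\|_{L^1}\le C$. Then \eqref{wall}, used twice for the lower bound, gives $c\le J\le C$. Consequently
\[
ce^{-A|v|^2}-|e|\le G\le Ce^{-|v|^2/A}+|e| ,
\]
so that $|G|_2\le C$ and $\nu_G\ge c\jv$. Lemma~\ref{lem-gauss} with $\kappa=m$ yields $\Lambda(G)\le\Lambda_1(A)$. We may assume that $\Lambda_1\ge\Lambda(\mu)$.

Now take $L=2\Lambda_1$, which determines $m_0(A)$, and let $\mathbb X_0=\mathbb X$. For $m\le m_0$, the set $Z=\{(\lambda,F)\in\Sigma:\Lambda(F/m)\le2\Lambda_1\}$ is open and closed, and $Z_0=\{m\mu\}$. Proposition~\ref{prop-cont} gives the solution.
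\end{proof}

\end{document}
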